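# Flat histogram sampling is slow at a first-order phase transition

Claude

*Autonomous unpublished manuscript*

**Abstract.** Multicanonical sampling and the Wang–Landau algorithm were designed to cross first-order phase transitions by reweighting the energy. We prove that reweighting cannot achieve this in polynomial time on their standard benchmark, the $q$-state Potts model on the $n\times n$ torus. For every $q\ge5$ we construct a set that separates the ordered phase from the disordered one, and whose boundary occupies a fraction at most $\exp(-cn^{2/3})$ of every energy level. It is therefore a bottleneck for all weights at once, including the exact flat histogram weights. We deduce that, whatever its schedule, the Wang–Landau algorithm cannot converge to relative accuracy $n^{-4}$ before time $\exp(cn^{2/3})$.

*Keywords:* Markov chain, Monte Carlo, Wang–Landau algorithm, flat histogram, Potts model.

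## 1. Introduction and notation

Suppose that we want to simulate the $q$-state Potts model on the torus $\mathbb T=(\mathbb Z/n\mathbb Z)^2$, which has $N=n^2$ sites. The state space is $\mathcal X=\{1,\dots,q\}^{\mathbb T}$. An edge is *broken* if its endpoints have different colors, and the energy $H(\sigma)\in\{0,\dots,2N\}$ counts the broken edges. The set $\{H=k\}$ is the $k$th *level*. Its cardinality $g(k)$ is the *density of states*, and $P_k$ is the uniform distribution on it. We write $k_*$ for a level that maximizes $g$. The Gibbs distribution at inverse temperature $\beta$ is
$$\pi_\beta(\sigma)\propto e^{-\beta H(\sigma)}.$$

For $q\ge5$ the model has a first-order transition at $\beta_c=\log(1+\sqrt q)$ [Duminil-Copin et al. (2021)]. An ordered and a disordered phase coexist there, with different energies. Single-spin dynamics for $\pi_{\beta_c}$ then needs a time exponential in $n$ to mix [Borgs, Chayes and Tetali (2012), Gheissari and Lubetzky (2018)].

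The usual explanation is that intermediate energies are rare. Flat histogram methods remove this obstacle by targeting
$$\pi_w(\sigma)\propto w(H(\sigma)),$$
with $w$ close to $1/g$, so that all energies are about equally likely. The multicanonical method of Berg and Neuhaus (1992) keeps $w$ fixed, and the algorithm of Wang and Landau (2001) learns it during the run. Both were demonstrated on the model above, with $q=10$.

The mathematical theory of the Wang–Landau algorithm is mostly asymptotic [Atchadé and Liu (2010)]. For proposals that are bounded below, Jacob and Ryder (2014) proved that the flat histogram criterion is met in finite time, and Fort et al. (2015) proved convergence and a central limit theorem. Efficiency was established on a three-state example by Fort et al. (2014). For the mean-field Potts model, a related flattening does restore polynomial mixing [Bhatnagar and Randall (2016); see also Rudzis (2026)].

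On the lattice, early simulations also suggested a polynomial cost. Neuhaus and Hager (2003) and Bauer et al. (2010) later argued, from droplet theory and simulation, that barriers survive the reweighting. To our knowledge this has not been proved. A proof cannot rely on the rarity of any energy. It has to find a barrier inside the levels themselves.

We find such a barrier for every $q\ge5$. Its height $n^{2/3}$ is the scale of droplet condensation, identified for the Ising model by Biskup, Chayes and Kotecký (2003).

Section 2 describes the algorithms and states the results. Sections 3 and 4 contain the proofs for frozen and for adaptive weights. Section 5 applies the results to standard ensembles, and Section 6 discusses their limits. Throughout, $q\ge5$ is fixed and $n$ is large. The constants $c,C>0$ depend only on $q$ and may change from line to line. Distances are in the supremum norm.

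## 2. Flat histogram algorithms: Frozen and adaptive weights

### 2.1. A first version with frozen weights

Two configurations are *neighbors* if they differ at exactly one site. For $S\subset\mathcal X$, let $\partial S$ be the set of configurations in $S$ that have a neighbor outside $S$. Our main result does not refer to any weights.

**Theorem 1.** *There is a set $S\subset\mathcal X$, invariant under permutations of the colors, such that:*

1. *$P_k(\partial S)\le\exp(-cn^{2/3})$ for every nonempty level $k$;*
2. *$c\le\pi_{\beta_c}(S)\le1-c$;*
3. *$\{H=0\}\subset S\subset\{H<k_*\}$.*

Every $\pi_w$ is a mixture of the distributions $P_k$, so
$$\pi_w(\partial S)\le\exp(-cn^{2/3})\qquad\text{for all }w.\tag{1}$$

A sample from $\pi_w$ is used by reweighting it to $\pi_{\beta_c}$. This divides the effective sample size by
$$\chi(w)=\sum_\sigma\frac{\pi_{\beta_c}(\sigma)^2}{\pi_w(\sigma)}.$$

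**Corollary 2.** *Let $w$ be any positive weights. Consider any Markov chain, reversible or not, that leaves $\pi_w$ invariant and changes at most one spin per step. Its total variation mixing time satisfies*
$$\chi(w)\,t_{\rm mix}\ge\exp(cn^{2/3}).$$
*In particular, $t_{\rm mix}\ge\exp(cn^{2/3})$ for the exact flat histogram weights $w=1/g$.*

### 2.2. A second version with adaptive penalties

Partition $\mathcal X$ into nonempty bins $\mathcal X_1,\dots,\mathcal X_d$ that are unions of levels, with $\mathcal X_1=\{H=0\}$ and $\mathcal X_d\subset\{H\ge k_*\}$. The usual choice is one bin per level. Let $J(\sigma)$ be the index of the bin of $\sigma$.

For a vector $\theta$ of positive penalties, let $\pi_\theta(\sigma)\propto1/\theta(J(\sigma))$. Let $K_\theta$ be the Metropolis kernel for $\pi_\theta$ that proposes a uniform color at a uniform site.

**Algorithm 1** (Wang–Landau). Start from any $X_0$ and $\theta_0$. For $t=1,2,\dots$:

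1. Draw $X_t$ from $K_{\theta_{t-1}}(X_{t-1},\cdot)$.
2. Choose a step $\gamma_t\ge0$, which may depend on the history up to and including $X_t$.
3. For each $i$, set $\log\theta_t(i)=\log\theta_{t-1}(i)+\gamma_t(\mathbf 1\{X_t\in\mathcal X_i\}-1/d)$.

This covers deterministic schedules as well as the stochastic schedule driven by the flat histogram criterion. The penalties estimate the sizes of the bins up to a common factor, with error
$$\mathrm{err}_t=\max_{i,j}\Big|\log\frac{\theta_t(i)}{\theta_t(j)}-\log\frac{|\mathcal X_i|}{|\mathcal X_j|}\Big|.$$

The process is not stationary, so (1) does not apply to it directly. It still prevents convergence.

**Theorem 3.** *Let $s$ be a finite stopping time and let $T\le\exp(cn^{2/3})$. If $\gamma_t\le2n^{-4}$ for all $t>s$, then*
$$\mathbb E\sum_{t=s+1}^{s+T}\gamma_t\mathbf 1\{\mathrm{err}_t\le n^{-4}\}\le Cn^{-1/2}\,\mathbb E\sum_{t=s+1}^{s+T}\gamma_t+Cn^{-2}.$$

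In words, only a vanishing share of the adaptation takes place while the estimate is accurate. The bound on $\gamma_t$ loses little: after a larger step, $\mathrm{err}_{t-1}$ and $\mathrm{err}_t$ cannot both be at most $n^{-4}$.

## 3. Proof for frozen weights

Slightly above the energy of the ordered phase, the excess energy can be stored in two ways. It can heat the whole torus, or it can form one droplet of the disordered phase. These two states have the same energy, so no weight can favor the passage between them.

To make this precise, we read an inverse temperature $b(\sigma)$ off the configuration itself. The set $S$ consists, essentially, of the configurations that have no droplet of size $\ell$ and are superheated by at most $\eta/\ell$, for a small constant $\eta$. One can leave $S$ by growing a droplet of size $\ell$, or by heating further. The first exit is rare because such a droplet is too small to be stable. The second is rare because far more configurations of the same energy contain a larger droplet.

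Conditioning on the absence of large droplets is a classical device in the study of the Ising model [Ioffe and Schonmann (1998), Schonmann and Shlosman (1998)]. Our thermometer is in the spirit of the demon of Creutz (1983).

### 3.1. What we use about the two phases

A *contour* is a connected component of the set of dual edges that cross broken edges. For a dual vertex $x$, let $D_x$ be the diameter of the contour through $x$, or $0$ if there is none. We set
$$\ell=\lfloor an^{2/3}\rfloor,\qquad A=\{D_x<\ell\text{ for all }x\},$$
where the constant $a>0$ is chosen in Section 3.4.

We use the random-cluster representation [Grimmett (2006)]. Opening each unbroken edge with probability $p=1-e^{-\beta}$ gives the random-cluster measure with parameters $(p,q)$. Given the open edges, the clusters have independent uniform colors. A monochromatic boundary corresponds to wired boundary conditions.

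Let $\phi^0$ and $\phi^1$ be the free and wired measures on $\mathbb Z^2$ at $p_c=1-e^{-\beta_c}$. Duminil-Copin et al. (2021) proved that, for $q>4$, these two measures differ and connection probabilities decay exponentially under $\phi^0$. Since $\phi^1$ dominates $\phi^0$, their edge marginals differ. Hence
$$\varepsilon_o:=1-\frac{\phi^1(e\text{ open})}{p_c}\ <\ \varepsilon_d:=1-\frac{\phi^0(e\text{ open})}{p_c}.$$

Broken edges are closed, and $\phi^1$ is dual to $\phi^0$. Monotonicity in $p$ and in the boundary conditions therefore gives two facts.

- **(F1)** Consider the Potts model inside a circuit whose sites all have the same color. For every $\beta\ge\beta_c$, the probability that $D_x\ge r$ is at most $Ce^{-c_0r}$, where $c_0>0$ depends only on $q$. At $\beta_c$, each edge is broken with probability at most $\varepsilon_o$.
- **(F2)** In a box with free boundary conditions at $\beta_c$, each edge is broken with probability at least $\varepsilon_d$.

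We also need both phases to have positive weight on the torus. This is proved in the Appendix.

**Lemma 4.** *We have $c\le\pi_{\beta_c}(A)\le1-c$.*

### 3.2. Behavior of droplets in a superheated box

Let $B$ be a square box of sites, and let $H_B$ count the broken edges with at least one endpoint in $B$. Let $\pi_\beta^{B,\tau}\propto e^{-\beta H_B}$ be the Gibbs distribution of $\sigma_B$ given a configuration $\tau$ outside $B$.

Let $F_B$ be the event that the broken edges with both endpoints in $B$ form no contour of diameter at least $\ell$. This event depends only on $\sigma_B$, and it contains $A$.

**Lemma 5.** *There are constants $\eta,c_1\in(0,1)$ with the following property. Let $\beta\ge\beta_c-\eta/\ell$, and let $x$ be at distance at least $4\ell$ from the complement of $B$. Then for all $\tau$ and $1\le r\le\ell$,*
$$\pi_\beta^{B,\tau}(D_x\ge r\mid F_B)\le Ce^{-c_1r}.$$

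*Proof.* We bound the probability that $r\le D_x<2r$. The lemma then follows by summing over $r,2r,4r,\dots$ up to $\ell$.

If $D_x<2r$, the contour through $x$ is surrounded by a circuit of unbroken edges within distance $3r$ of $x$. Let $\mathcal C$ be the outermost circuit of unbroken edges that surrounds $x$ within this distance. It is monochromatic, it is determined by the colors on and outside it, and no contour crosses it.

Condition on $\mathcal C$, on these colors and on $F_B$. The interior then has law $\nu_\beta(\cdot\mid F')$. Here $\nu_\beta$ is the Potts distribution with monochromatic boundary, and $F'$ is the event that no interior contour has diameter at least $\ell$.

Put $\beta'=\max(\beta,\beta_c)$. The interior has at most $Cr^2$ edges and $r\le\ell$, so the density of $\nu_\beta$ with respect to $\nu_{\beta'}$ lies between $e^{-C\eta r}$ and $e^{C\eta r}$. By (F1),
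$$\nu_{\beta'}(D_x\ge r)\le Ce^{-c_0r},\qquad\nu_{\beta'}(F')\ge1-C\ell^2e^{-c_0\ell}\ge\tfrac12 .$$
Thus $\nu_\beta(D_x\ge r\mid F')\le Ce^{-(c_0-2C\eta)r}$. It remains to take $\eta$ small. ∎

From now on we write $h=\eta/\ell$. At this amount of superheating, a box much larger than $\ell$ prefers to contain a large contour.

**Lemma 6.** *There is a constant integer $M\ge10$ such that, for every box $B$ of side $M\ell$ and every $\tau$,*
$$\pi^{B,\tau}_{\beta_c-h}(F_B)\le e^{-\ell}.$$

*Proof.* Write $R=M\ell$ and $\Delta=\varepsilon_d-\varepsilon_o$. The constants $C$ in this proof do not depend on $M$.

Let $\beta\in[\beta_c-h,\beta_c]$. Let $e$ be an edge at distance at least $5\ell$ from the complement of $B$, and let $x$ be an endpoint of its dual edge. Fix a constant $r$. If $D_x<r$, the circuit $\mathcal C$ of the previous proof exists, and $F'$ holds automatically because $\ell$ is large. By Lemma 5 and (F1),
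$$\pi_\beta^{B,\tau}(e\text{ broken}\mid F_B)\le Ce^{-c_1r}+e^{Chr^2}\varepsilon_o .$$
This is at most $\varepsilon_o+\Delta/2$ if we take first $r$ and then $n$ large. Summing over the edges,
$$\pi_\beta^{B,\tau}(H_B\mid F_B)\le(2\varepsilon_o+\Delta)R^2+CR\ell.$$

Let $Z_\beta=\sum_{\sigma_B}e^{-\beta H_B}$, and let $Z_\beta^F$ be the same sum restricted to $F_B$. The conditional mean above equals $-\partial_\beta\log Z_\beta^F$. Integrating it gives
$$Z^F_{\beta_c-h}\le Z_{\beta_c}\exp\{h(2\varepsilon_o+\Delta)R^2+ChR\ell\}.$$

For $0\le\beta\le\beta_c$, the sum $Z_\beta$ is within a factor $e^{CR}$ of the partition function with free boundary conditions. Jensen's inequality for the latter, together with (F2), gives
$$Z_{\beta_c-h}\ge Z_{\beta_c}\exp\{2h\varepsilon_dR^2-CR\}.$$
Dividing the two bounds, we get $\pi^{B,\tau}_{\beta_c-h}(F_B)\le\exp\{(CM-\eta\Delta M^2)\ell\}$. We take $M$ large. ∎

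### 3.3. A thermometer that works at fixed energy

Fix $\lfloor n/3\rfloor\lfloor n/4\rfloor$ disjoint rectangles of $3\times4$ sites, called *patches*. Each has a *core* of two inner sites and a *ring* of ten outer sites.

A patch is *active* if its ring is monochromatic and neither core site has the color of the ring. An active patch is *excited* if its two core sites have different colors. Given the ring, there are $q-1$ unexcited cores, each with 6 broken edges, and $(q-1)(q-2)$ excited cores, each with 7.

Let $m_0$ and $m_1$ be the numbers of unexcited and excited active patches. Define
$$b(\sigma)=\log\frac{(q-2)\,m_0(\sigma)}{m_1(\sigma)},$$
with $b=0$ if $m_0m_1=0$.

Next fix a constant $\beta_1\ge\beta_c+2$, so large that
$$\pi_{\beta_1}(H\ge N/2)\le e^{-N},\qquad\pi_{\beta_1}(D_x\ge r\text{ for some }x)\le Ne^{-r}\quad(r\ge1).\tag{2}$$
The first bound holds because the probability is at most $q^Ne^{-\beta_1N/2}$. The second follows by counting dual paths, since each edge is closed with conditional probability at most $qe^{-\beta_1}$.

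Let $k_0$ be a most likely value of $H$ under $\pi_{\beta_1}$. Then
$$\pi_{\beta_1}(H=k_0)\ge\frac1{2N+1},\qquad\pi_0(H=k_*)\ge\frac1{2N+1}.\tag{3}$$
By (2), $k_0<N/2$. Under $\pi_0$ the mean energy is at least $8N/5$, so the bounded differences inequality gives $k_*>N$.

Let $\beta\in[0,\beta_1]$. Under $\pi_\beta$, each patch is active with probability at least $c$, whatever the colors outside it. Given the set of active patches and all colors outside their cores, these patches are excited independently, with odds $(q-2)e^{-\beta}$.

Call $\sigma$ *regular* if $\min(m_0,m_1)\ge\rho N$. By Hoeffding's inequality, we can choose the constant $\rho>0$ so that
$$\pi_\beta(\sigma\text{ is not regular, or }|b(\sigma)-\beta|>t)\le Ce^{-ct^2N}\tag{4}$$
for all $\beta\in[0,\beta_1]$ and $t\in(0,1]$.

The next lemma says that, at fixed total energy, the patches act on any box as a heat bath at inverse temperature $b$.

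**Lemma 7.** *Let $B$ be a box of side $R\le n^{3/4}$, let $E$ be an event that depends only on $\sigma_B$, and let $I\subset\mathbb R$. For every nonempty level $k$,*
$$P_k(\sigma\in E,\ \sigma\text{ regular},\ b(\sigma)\in I)\le e^{CR^4/N}\sup_{\beta\in I}\,\sup_\tau\,\pi_\beta^{B,\tau}(E).$$

*Proof.* Call a patch *external* if it is active and disjoint from $B$. Two configurations of level $k$ are equivalent if they have the same external patches and agree outside $B$ and the cores of those patches. It suffices to bound the proportion of $E$ in a class that contains a regular $\sigma$ with $\beta:=b(\sigma)\in I$.

Let $m$ be the number of external patches in this class. Their cores are not adjacent to $B$, so the boundary condition $\tau$ of $B$ is constant on the class. If $B$ is filled with a configuration $\xi$, the total energy is $k$ exactly when the number of excited external patches is
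$$i(\xi)=i_0-H_B(\xi),$$
where $i_0$ depends only on the class. The number of members of the class with $\sigma_B=\xi$ is therefore $W(i(\xi))$, where
$$W(i)=(q-1)^m\binom mi(q-2)^i.$$

For every $\xi$, the numbers $m-i(\xi)$ and $i(\xi)$ are within $CR^2$ of $m_0(\sigma)$ and $m_1(\sigma)$ respectively. The latter are at least $\rho N$, and $R^2=o(N)$. Over the whole range of $i$ concerned,
$$\frac{W(i+1)}{W(i)}=\frac{(q-2)(m-i)}{i+1}=\exp\{\beta+O(R^2/N)\}.$$
This range has length $O(R^2)$. Hence $W(i(\xi))$ is proportional to $\exp\{-\beta H_B(\xi)+O(R^4/N)\}$, uniformly in $\xi$. ∎

To use Lemma 7 we need most configurations of a level to be regular. We transfer estimates from $\pi_\beta$ to $P_k$ through
$$P_k(E)\le\pi_\beta(E)/\pi_\beta(H=k).\tag{5}$$

**Lemma 8.** *We have $\pi_{\beta_1}(H=k)\ge n^{-C}$ if $|k-k_0|\le4$, and $\pi_0(H=k)\ge n^{-C}$ if $|k-k_*|\le4$. For $k_0\le k\le k_*$,*
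$$P_k(\sigma\text{ is not regular})\le e^{-cN}.$$

*Proof.* Suppose that $\beta\in[0,\beta_1]$ and $\pi_\beta(H=j)\ge\exp(-n^{3/2})$. By (4) and (5), at least half of level $j$ is regular. A regular configuration can be moved to any level $k$ with $|k-j|\le4$ by recoloring one core site in each of $|k-j|$ patches. Each image has at most $(qN)^4$ preimages, so
$$\pi_\beta(H=k)\ge n^{-C}\pi_\beta(H=j).\tag{6}$$
Together with (3), this proves the first two claims.

Now let $k_0\le k\le k_*$. Consider the two closed sets of $\beta\in[0,\beta_1]$ defined by
$$\pi_\beta(H\le k)\ge\frac1{2N+1}\qquad\text{and by}\qquad\pi_\beta(H\ge k)\ge\frac1{2N+1}.$$
They cover the interval, and both are nonempty by (3). So some $\beta$ lies in both.

Order the sites row by row. Take a pair $(\sigma,\sigma')$ with $H(\sigma)\le k\le H(\sigma')$, and exchange the first $j$ spins of the two configurations. As $j$ goes from $0$ to $N$, the energy of the first one moves from $H(\sigma)$ to $H(\sigma')$ in steps of at most 4. For some $j$ it is within 4 of $k$.

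For each $j$ the exchange is a bijection on pairs. It changes $H(\sigma)+H(\sigma')$ by at most $Cn$, since only $O(n)$ edges join the first $j$ sites to the others. Therefore
$$(2N+1)^{-2}\le(N+1)\,e^{Cn}\,\pi_\beta(|H-k|\le4).$$
By (6), $\pi_\beta(H=k)\ge e^{-Cn}$. The last claim now follows from (4) and (5). ∎

### 3.4. Conclusion: Proof of Theorem 1 and Corollary 2

*Proof of Theorem 1.* The constants $\eta,c_1,M,\beta_1,\rho$ do not depend on $a$. For $R=M\ell$ we have $R^4/N\le M^4a^3\ell$. We choose $a$ so small that the factor $e^{CR^4/N}$ in Lemma 7 is at most $e^{c_1\ell/10}$. This is the step that determines the exponent $2/3$. Define
$$S=\{H\le k_0\}\ \cup\ \{\sigma\in A:\ b(\sigma)\ge\beta_c-h,\ H(\sigma)<k_*\}.$$
This set is invariant under permutations of the colors, and it satisfies part 3.

We turn to part 1. Let $\sigma\in\partial S$ have energy $k$, and let $\sigma'\notin S$ be a neighbor. Changing one spin has limited effects:

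- The energy changes by at most 4.
- The counts $m_0$ and $m_1$ change by at most 1. So if $\sigma$ is regular, $b$ changes by at most $C/N$.
- Only the four dual edges around one site change. So if $\sigma'\notin A$, then $\sigma$ has a contour of diameter at least $(\ell-1)/2\ge\ell/3$.

*Low energies: $k\le k_0$.* Then $k>k_0-4$ and $H(\sigma')<k_*$, so $\sigma'\notin A$ or $b(\sigma')<\beta_c-h$. Hence $\sigma$ has a contour of diameter at least $\ell/3$, or is not regular, or has $b(\sigma)\le\beta_c$. By (2) and (4), the union of these events has $\pi_{\beta_1}$-probability at most $e^{-c\ell}$. Lemma 8 and (5) give the required bound.

*High energies: $k_*-4\le k<k_*$.* Then $b(\sigma)\ge\beta_c-h>1$. By (4), this event has $\pi_0$-probability at most $Ce^{-cN}$. Lemma 8 and (5) again give the bound.

*Intermediate energies: $k_0<k<k_*-4$.* By Lemma 8 we may assume that $\sigma$ is regular. We have $\sigma\in A$ and $b(\sigma)\ge\beta_c-h$, and there are two ways to leave $S$.

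Suppose first that $\sigma'\notin A$. Then $D_x(\sigma)\ge\ell/3$ for some $x$. Let $B$ be a box of side $M\ell$ centered at $x$. The event $F_B\cap\{D_x\ge\ell/3\}$ depends only on $\sigma_B$. We apply Lemma 7 to it with $I=[\beta_c-h,\infty)$, and then Lemma 5. After summing over $x$, this case has $P_k$-probability at most
$$CN\,e^{c_1\ell/10-c_1\ell/3}.$$

Suppose instead that $b(\sigma')<\beta_c-h$. Then $b(\sigma)$ lies in $I=[\beta_c-h,\beta_c-h+C/N]$. Fix any box $B$ of side $M\ell$, and note that $\sigma\in F_B$. Since $\ell^2/N\to0$, Lemma 6 gives $\pi_\beta^{B,\tau}(F_B)\le2e^{-\ell}$ for all $\beta\in I$. By Lemma 7, this case has $P_k$-probability at most
$$2e^{c_1\ell/10-\ell}.$$
This proves part 1.

For part 2, let $U=\{|b-\beta_c|\le h\}$. Since $h^2N\to\infty$, inequality (4) shows that $\pi_{\beta_c}(U)\to1$. It also shows that $\pi_0(U)$ and $\pi_{\beta_1}(U)$ are at most $Ce^{-cN}$. By (3),
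$$\pi_{\beta_c}(\sigma)\le\frac1{g(k_*)}\le(2N+1)\,\pi_0(\sigma)\qquad\text{if }H(\sigma)\ge k_*,$$
$$\pi_{\beta_c}(\sigma)\le\frac{e^{\beta_1(k_0-H(\sigma))}}{g(k_0)}\le(2N+1)\,\pi_{\beta_1}(\sigma)\qquad\text{if }H(\sigma)\le k_0.$$
So the event $U\cap\{k_0<H<k_*\}$ has $\pi_{\beta_c}$-probability tending to 1. On this event $S$ coincides with $A$, and Lemma 4 completes the proof. ∎

*Proof of Corollary 2.* By the Cauchy–Schwarz inequality, $\pi_{\beta_c}(E)^2\le\chi(w)\pi_w(E)$ for every event $E$. Thus $\pi_w(S)$ and $\pi_w(S^c)$ are both at least $c/\chi(w)$.

The stationary flows from $S$ to $S^c$ and from $S^c$ to $S$ are equal, and they are at most $\pi_w(\partial S)$. The bottleneck inequality [Levin and Peres (2017), Chapter 7] gives
$$t_{\rm mix}\ge\frac{\min\{\pi_w(S),\pi_w(S^c)\}}{4\,\pi_w(\partial S)},$$
and we apply (1). For $w=1/g$ we have $\pi_{\beta_c}\le(2N+1)\pi_w$, so $\chi(w)\le2N+1$. ∎

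## 4. Proof for adaptive penalties

The penalties depend on the trajectory. Even very small changes, acting over a very long time, could in principle steer the chain through $\partial S$. The usual tools of adaptive MCMC exclude such effects by assuming that the frozen kernels mix quickly, which is false here.

We use instead a bound on the sensitivity of hitting probabilities that involves no mixing time. Related logarithmic estimates for electrical flows appear in Schild, Rao and Srivastava (2018).

**Lemma 9.** *Consider a finite connected graph with vertex set $V$, and two disjoint nonempty sets $V_0,V_1\subset V$. For positive conductances $\kappa$, let $f_\kappa$ equal $0$ on $V_0$, equal $1$ on $V_1$ and be harmonic elsewhere. Suppose that $\kappa$ and $\kappa'$ both satisfy $\sum_e\kappa_e\le L\min_e\kappa_e$, and that $|\log(\kappa_e/\kappa'_e)|\le\gamma$ for all $e$. Then*
$$\|f_\kappa-f_{\kappa'}\|_\infty\le\gamma\sqrt{2\log(1+2|V|L)}.$$

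*Proof.* Interpolate linearly between $\log\kappa$ and $\log\kappa'$. By Hölder's inequality, the bound involving $L$ holds along the whole path. It suffices to bound the derivative $\dot f(x)$ at any point $\kappa$ of the path, for $x\notin V_0\cup V_1$.

For $e=\{y,z\}$ write $\nabla\varphi=\varphi(y)-\varphi(z)$, and let $\mathcal E(\varphi,\psi)=\sum_e\kappa_e\nabla\varphi\,\nabla\psi$. Let $G\ge0$ be the Green function with pole $x$ that vanishes on $V_0\cup V_1$. For every $\varphi$ vanishing on $V_0\cup V_1$,
$$\mathcal E(G,\varphi)=\varphi(x),\qquad\mathcal E(f,\varphi)=0.$$
The value $G(x)$ is an effective resistance, so $G(x)\le|V|/\min_e\kappa_e$. Differentiating the second identity and then taking $\varphi=G$, we obtain
$$|\dot f(x)|=\Big|\sum_e\dot\kappa_e\,\nabla f\,\nabla G\Big|\le\gamma\sum_e\kappa_e|\nabla f|\,|\nabla G|.\tag{7}$$

Since $f$ is harmonic wherever $G\ne0$, and $f-f^2$ vanishes on $V_0\cup V_1$,
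$$\sum_e\kappa_e\,(G(y)+G(z))\,(\nabla f)^2=-\mathcal E(G,f^2)=\mathcal E(G,f-f^2)=f(x)-f(x)^2.$$
Put $\lambda=1/(2\sum_e\kappa_e)$ and $\tilde G=G+\lambda$. As $|\nabla f|\le1$, it follows that
$$\sum_e\kappa_e\,(\tilde G(y)+\tilde G(z))\,(\nabla f)^2\le2.$$
On the other hand, $(u-v)^2/(u+v)\le(u-v)\log(u/v)$ for $u,v>0$. Hence
$$\sum_e\kappa_e\frac{(\nabla G)^2}{\tilde G(y)+\tilde G(z)}\le\mathcal E\big(G,\log(\tilde G/\lambda)\big)=\log\Big(1+\frac{G(x)}\lambda\Big)\le\log(1+2|V|L).$$
We conclude by applying the Cauchy–Schwarz inequality to (7). ∎

**Lemma 10.** *Let $v\le v'$ be finite stopping times with $v'-v\le T$ and $\sum_{v<t\le v'}\gamma_t\le\Gamma\le\frac12$. On the event $\{X_v\in\mathcal X_1,\ \mathrm{err}_v\le\frac12\}$, the probability of visiting $\mathcal X_d$ during $(v,v']$, given the history up to $v$, is at most*
$$Te^{-cn^{2/3}}+Cn\Gamma.$$

*Proof.* An update changes the error by at most $\gamma_t$, so $\mathrm{err}_t\le1$ on $[v,v']$. Let $f_\theta(\sigma)$ be the probability that the chain with fixed kernel $K_\theta$, started at $\sigma$, reaches $\mathcal X_d$ before $\mathcal X_1$. This is the function of Lemma 9 for the conductances
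$$\kappa(\sigma,\sigma')=\min\{1/\theta(J(\sigma)),\,1/\theta(J(\sigma'))\}$$
between neighbors. When the error is at most 1 we may take $L=e^{CN}$. An update changes each $\log\kappa_e$ by at most $\gamma_t$. Hence
$$\|f_{\theta_t}-f_{\theta_{t-1}}\|_\infty\le Cn\gamma_t\qquad(v<t\le v').\tag{8}$$

Outside $\mathcal X_1\cup\mathcal X_d$ we have $K_\theta f_\theta=f_\theta$. The sum $\sum_{\sigma\in\mathcal X_1}\pi_\theta(\sigma)K_\theta f_\theta(\sigma)$ is the capacity between $\mathcal X_1$ and $\mathcal X_d$. By part 3 of Theorem 1, the indicator of $S^c$ is admissible in the Dirichlet principle, so this capacity is at most $\pi_\theta(\partial S)$.

When the error is at most 1, each of the $q$ states in $\mathcal X_1$ has $\pi_\theta$-probability at least $1/(3qd)$. So (1) gives
$$K_\theta f_\theta\le f_\theta+e^{-cn^{2/3}}\qquad\text{outside }\mathcal X_d.\tag{9}$$

The process $f_{\theta_t}(X_t)$ is nonnegative, vanishes at time $v$ and equals 1 whenever $X_t\in\mathcal X_d$. Stop it at $v'$ or at the first visit to $\mathcal X_d$, whichever comes first. By (8) and (9), its mean at that time is at most $Te^{-cn^{2/3}}+Cn\Gamma$. ∎

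*Proof of Theorem 3.* Put $\delta=n^{-4}$ and $\Gamma=n^{-3/2}$. Call a time $t$ *accurate* if $\mathrm{err}_t\le\delta$, and call $\gamma_t$ its *weight*.

Let $u_t(i)$ be $\log(\theta_t(i)/|\mathcal X_i|)$ minus its average over $i$. At an accurate time, $|u_t(i)|\le\delta$. At a time when $X_t\notin\mathcal X_i$, the quantity $u_t(i)$ decreases by $\gamma_t/d$. So in any time interval during which some bin is never visited, the accurate times have total weight at most $2\delta d+2\delta\le3\delta d$.

We cover the accurate times in $(s,s+T]$ by *epochs*. An epoch begins at the first accurate time not yet covered. It ends as soon as the weights after its beginning add up to at least $\Gamma$, or at time $s+T$. Each epoch has total weight at most $2\Gamma$, and the number of epochs is at most
$$1+\Gamma^{-1}\sum_{t=s+1}^{s+T}\gamma_t.$$

Split an epoch at its first visit to $\mathcal X_1$, if there is one. The first part avoids $\mathcal X_1$. If the constant in the bound on $T$ is small enough, Lemma 10 shows that the second part avoids $\mathcal X_d$, except with conditional probability at most $Cn^{-1/2}$. Given the history at the beginning of the epoch, the expected weight of its accurate times is therefore at most
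$$6\delta d+2\Gamma\cdot Cn^{-1/2}\le Cn^{-2},$$
where we used $d\le2N+1$. Multiplying by the expected number of epochs proves the theorem. ∎

## 5. Illustration on standard ensembles

*Multicanonical weights.* One way to flatten the histogram is to keep the canonical probabilities $\pi_{\beta_c}(H=k)$ and raise those between the two peaks to a common plateau. After normalization, $\chi(w)\le2N+2$, so the mixing time is at least $\exp(cn^{2/3})$. The same holds for any optimized ensemble that gives each nonempty level a probability of at least $\exp(-o(n^{2/3}))$.

*Auxiliary variables.* Let $(\sigma_t)$ be any stationary process with marginal $\pi_w$ that changes at most one spin per step. By (1), it crosses from $S$ to $S^c$ within $t$ steps with probability at most $t\exp(-cn^{2/3})$. Lifting, or adding a temperature variable, therefore does not help. Neither do moves that permute the colors, since $S$ is invariant under them.

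*Deterministic schedules.* Take $\gamma_t=t^{-\alpha}$ with $0<\alpha\le1$, or the schedule $\gamma_t=d/t$ of Belardinelli and Pereyra (2007). Suppose that $\gamma_T\le2n^{-4}$ and $T\le\exp(cn^{2/3})$. By Theorem 3 with $s=T$, the estimate at a uniformly chosen time in $(T,2T]$ has error above $n^{-4}$ with probability $1-O(n^{-1/2})$.

*The flat histogram criterion.* Start from a ground state with the exact penalties, and use a constant step $\gamma$. The criterion with a threshold below $1/d$ requires a visit to every bin. By Lemma 10, with probability at least $1/2$ it is not met during the first $\min\{c/(n\gamma),\exp(cn^{2/3})\}$ steps.

## 6. Discussion

Flattening the histogram removes the barrier in the energy, but it leaves a barrier in the size of the largest droplet. The second barrier belongs to the levels themselves, so better weights cannot lower it. A polynomial-time sampler of this type must use either nonlocal moves or weights that depend on more than the energy.

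Two of our estimates are probably not sharp. First, on the torus Neuhaus and Hager (2003) predict a further barrier, of order $n$, where the droplet turns into a strip. We do not prove this, and it seems to require finer information about the surface tension than (F1) provides. Second, the accuracy $n^{-4}$ in Theorem 3 comes from the method. We expect much larger errors, because the algorithm can force a crossing by distorting its penalties. For the same reason, we do not claim that a flat histogram is slow to reach when the steps are large.

The construction of the barrier uses little about the Potts model: a latent heat, exponential tails for droplets inside one phase, and local excitations that serve as a thermometer. We expect it to adapt to other first-order transitions where these ingredients are available.

## Appendix: Proof of Lemma 4

Let $\phi$ be the random-cluster measure on $\mathbb T$ at $p_c$. By Euler's formula on the torus, the law of the dual configuration, shifted back to $\mathbb T$, has density between $1/q$ and $q$ with respect to $\phi$. Hence a square of side at most $n/2$ has an open crossing with probability at least $1/(1+q)$.

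We use the following theorem of Köhler-Schindler and Tassion (2023). Consider a positively associated bond percolation measure on $\mathbb Z^2$ that is invariant under the symmetries of the lattice. The probability of crossing a rectangle the long way is at least $\psi$ of the probability of crossing it the short way, where $\psi$ is an increasing homeomorphism of $[0,1]$ that depends only on the aspect ratio. The theorem applies to the periodic lift of $\phi$. Crossing estimates of this kind on a torus go back to Beffara and Duminil-Copin (2012).

Apply the FKG inequality to a bounded number of rectangles with sides of order $n$. With probability at least $c$, every dual vertex $x$ is then surrounded by an open circuit within distance $n/10$ of $x$.

Given the outermost such circuit around $x$, the measure inside it is wired. So the probability that this circuit exists and the dual cluster of $x$ has diameter at least $\ell$ is at most $Ce^{-c_0\ell}$. Summing over $x$, we find that with probability at least $c-o(1)$, all dual clusters have diameter less than $\ell$. Each contour lies in a dual cluster, so $\pi_{\beta_c}(A)\ge c$.

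By duality, with probability at least $c$ all open clusters have diameter less than $\ell$. Condition on such a configuration of open edges. Take two squares of side $10\ell$, in the same rows and at distance $10\ell$ from each other.

Say that a square *has color $j$* if it is crossed both horizontally and vertically by paths of color $j$. A square has at most one color. No cluster meets both squares, so their spins are conditionally independent, and their laws are invariant under permutations of the colors. They therefore have a common color with conditional probability at most $1/q$.

On $A$, however, no contour can block a crossing. Each square is then crossed in both directions by unbroken edges, and the rectangle that the two squares span is crossed horizontally. This forces a common color. Hence $\pi_{\beta_c}(A^c)\ge c(1-1/q)$. ∎

## References

Atchadé, Y. F. and Liu, J. S. (2010). The Wang–Landau algorithm in general state spaces: Applications and convergence analysis. *Statist. Sinica* **20** 209–233.

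Bauer, B., Gull, E., Trebst, S., Troyer, M. and Huse, D. A. (2010). Optimized broad-histogram simulations for strong first-order phase transitions: Droplet transitions in the large-$Q$ Potts model. *J. Stat. Mech.* P01020.

Beffara, V. and Duminil-Copin, H. (2012). The self-dual point of the two-dimensional random-cluster model is critical for $q\ge1$. *Probab. Theory Related Fields* **153** 511–542.

Belardinelli, R. E. and Pereyra, V. D. (2007). Fast algorithm to calculate density of states. *Phys. Rev. E* **75** 046701.

Berg, B. A. and Neuhaus, T. (1992). Multicanonical ensemble: A new approach to simulate first-order phase transitions. *Phys. Rev. Lett.* **68** 9–12.

Bhatnagar, N. and Randall, D. (2016). Simulated tempering and swapping on mean-field models. *J. Stat. Phys.* **164** 495–530.

Biskup, M., Chayes, L. and Kotecký, R. (2003). Critical region for droplet formation in the two-dimensional Ising model. *Comm. Math. Phys.* **242** 137–183.

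Borgs, C., Chayes, J. T. and Tetali, P. (2012). Tight bounds for mixing of the Swendsen–Wang algorithm at the Potts transition point. *Probab. Theory Related Fields* **152** 509–557.

Creutz, M. (1983). Microcanonical Monte Carlo simulation. *Phys. Rev. Lett.* **50** 1411–1414.

Duminil-Copin, H., Gagnebin, M., Harel, M., Manolescu, I. and Tassion, V. (2021). Discontinuity of the phase transition for the planar random-cluster and Potts models with $q>4$. *Ann. Sci. Éc. Norm. Supér.* **54** 1363–1413.

Fort, G., Jourdain, B., Kuhn, E., Lelièvre, T. and Stoltz, G. (2014). Efficiency of the Wang–Landau algorithm: A simple test case. *Appl. Math. Res. Express* **2014** 275–311.

Fort, G., Jourdain, B., Kuhn, E., Lelièvre, T. and Stoltz, G. (2015). Convergence of the Wang–Landau algorithm. *Math. Comp.* **84** 2297–2327.

Gheissari, R. and Lubetzky, E. (2018). Mixing times of critical two-dimensional Potts models. *Comm. Pure Appl. Math.* **71** 994–1046.

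Grimmett, G. (2006). *The Random-Cluster Model.* Springer, Berlin.

Ioffe, D. and Schonmann, R. H. (1998). Dobrushin–Kotecký–Shlosman theorem up to the critical temperature. *Comm. Math. Phys.* **199** 117–167.

Jacob, P. E. and Ryder, R. J. (2014). The Wang–Landau algorithm reaches the flat histogram criterion in finite time. *Ann. Appl. Probab.* **24** 34–53.

Köhler-Schindler, L. and Tassion, V. (2023). Crossing probabilities for planar percolation. *Duke Math. J.* **172** 809–838.

Levin, D. A. and Peres, Y. (2017). *Markov Chains and Mixing Times*, 2nd ed. Amer. Math. Soc., Providence, RI.

Neuhaus, T. and Hager, J. S. (2003). 2D crystal shapes, droplet condensation, and exponential slowing down in simulations of first-order phase transitions. *J. Stat. Phys.* **113** 47–83.

Rudzis, P. (2026). Spectral gap bounds for parallel tempering derived from the partition function. arXiv:2612.04551.

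Schild, A., Rao, S. and Srivastava, N. (2018). Localization of electrical flows. In *Proc. 29th ACM–SIAM Symposium on Discrete Algorithms*.

Schonmann, R. H. and Shlosman, S. B. (1998). Wulff droplets and the metastable relaxation of kinetic Ising models. *Comm. Math. Phys.* **194** 389–462.

Wang, F. and Landau, D. P. (2001). Efficient, multiple-range random walk algorithm to calculate the density of states. *Phys. Rev. Lett.* **86** 2050–2053.
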